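\documentclass[11pt,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
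\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title[Oscillation and jump inequalities along primes]{Oscillation and jump inequalities along primes\\ without the Ionescu--Wainger multiplier theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37A30 (Primary), 37A46, 42B20}

\begin{abstract}
We give a short proof of the theorem of Mehlhop and S{\l}omian on uniform oscillation and jump inequalities in $L^p$, $1<p<\infty$, for polynomial ergodic averages and Cotlar type sums over multi-dimensional sets of primes. The Ionescu--Wainger multiplier theorem is replaced by one weighted $\ell^2$ estimate and an induction on even moments.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to prove the main theorem of Mehlhop and S{\l}omian \cite{MS}, in full, by a more elementary argument. For general polynomials and the whole range $1<p<\infty$, every earlier proof of such inequalities that we know, with or without primes, passes through some form of the Ionescu--Wainger multiplier theorem \cite{IW}. We do not use that theorem. Its place is taken by Proposition~\ref{prop:key}, which follows from the usual circle method approximation by Plancherel's theorem, a numerical inequality and interpolation.

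\subsection{Statement of results}
Let $S_1,\dots,S_d$ be commuting invertible measure preserving maps of a $\sigma$-finite measure space $(X,\mu)$, and write $S^v:=S_1^{v_1}\cdots S_d^{v_d}$ for $v\in\ZZ^d$. Let $\calP\colon\ZZ^k\to\ZZ^d$ be a polynomial mapping with integer coefficients and $\calP(0)=0$. Fix an open convex set $\Omega\subset\RR^k$ with $B(0,c_\Omega)\subseteq\Omega\subseteq B(0,1)$ for some $c_\Omega>0$, and put $\Omega_t:=t\Omega$. Fix also a kernel $K\colon\RR^k\setminus\{0\}\to\CC$ such that
\begin{equation}\label{eq:K}
|K(x)|\lesssim|x|^{-k},\qquad \int_{\Omega_R\setminus\Omega_r}K(x)\dif x=0,\qquad |K(x)-K(x+y)|\lesssim|y||x|^{-k-1}
\end{equation}
for $x\neq0$, $0<r<R$ and $2|y|\le|x|$.

Let $k=k'+k''$ with integers $k',k''\ge0$. Define $w(y):=\prod_{k'<j\le k}\log|y_j|$ for $y\in\ZZ^{k'}\times(\pm\PP)^{k''}$, where $\PP$ is the set of primes, and $w(y):=0$ for all other $y\in\ZZ^k$. With $\vartheta_\Omega(t):=\sum_{y\in\Omega_t\cap\ZZ^k}w(y)$, the two operators under study are
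\[
\calA_tf(x):=\frac1{\vartheta_\Omega(t)}\sum_{y\in\Omega_t\cap\ZZ^k}w(y)f(S^{\calP(y)}x),\qquad
\calH_tf(x):=\sum_{0\ne y\in\Omega_t\cap\ZZ^k}w(y)K(y)f(S^{\calP(y)}x).
\]
We set $\calA_t:=0$ when $\vartheta_\Omega(t)=0$.

Let $(a_t:t\in\II)$, $\II\subseteq\RR$, be complex numbers. The jump counting function $N_\lambda(a_t:t\in\II)$ is the supremum of all $M\ge0$ for which there are $t_0<\dots<t_M$ in $\II$ with $|a_{t_j}-a_{t_{j-1}}|\ge\lambda$ for $1\le j\le M$. Let $\mathfrak S_N(\II)$ be the set of sequences $I_0<\dots<I_N$ in $\II$. The oscillation along $I\in\mathfrak S_N(\II)$ is
\[
O^2_{I,N}(a_t:t\in\II):=\Big(\sum_{j=0}^{N-1}\sup_{t\in[I_j,I_{j+1})\cap\II}|a_t-a_{I_j}|^2\Big)^{1/2}.
\]

\begin{theorem}[{\cite[Theorem 1]{MS}}]\label{thm:main}
Let $\calM_t$ be $\calA_t$ or $\calH_t$, and let $p\in(1,\infty)$. For every $f\in L^p(X,\mu)$,
\begin{align*}
\sup_{\lambda>0}\big\|\lambda N_\lambda(\calM_tf:t>0)^{1/2}\big\|_{L^p(X,\mu)}&\le C\|f\|_{L^p(X,\mu)},\\
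\sup_{N\in\NN}\sup_{I\in\mathfrak S_N(\RR_+)}\big\|O^2_{I,N}(\calM_tf:t>0)\big\|_{L^p(X,\mu)}&\le C\|f\|_{L^p(X,\mu)}.
\end{align*}
For fixed $\Omega$ and $K$, the constant $C$ depends only on $p$, $k$ and $\deg\calP$. In particular, it does not depend on the coefficients of $\calP$.
\end{theorem}

In the proof we work on the integer lattice and group the times into blocks $[2^J,2^{2J}]$, where $J$ is a power of two. On such a block, the fractions with denominator dividing $\lfloor\sqrt J\rfloor!$ form a lattice, so their contribution is controlled by sampling. The rest is $O(J^{-c})$ on $\ell^2$. By interpolation, it is then enough to bound signed sums of increments of $\calM_t$ on $\ell^p$ with a loss of $J^\varepsilon$.

Apply such a sum to a function with $|f|\le1$, and split the result into a part $F'$ from the smaller scales and a part $F''$ from the larger ones. We show that, up to a small error,
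\[
\|F'(F'')^r\|_{\ell^2}\lesssim_r(\log J)^2\|(F'')^r\|_{\ell^2},\qquad r\in\NN.
\]
Thus $F'$ and $F''$ are seldom large at the same point, and their high moments nearly add. Halving the set of scales repeatedly gives the loss $J^\varepsilon$.

The theorem has the following standard consequences, which are also recorded in \cite{MS}.

\begin{corollary}\label{cor}
Let $p\in(1,\infty)$ and $r>2$. The $r$-variation and the maximal function of $(\calM_t:t>0)$ are bounded on $L^p(X,\mu)$. For $f\in L^p(X,\mu)$, the functions $\calM_tf$ converge almost everywhere and in norm as $t\to\infty$.
\end{corollary}

Indeed, the jump inequality gives the variational one by \cite[Lemma 2.12]{MSZ1} and interpolation, and the other claims follow from the variational inequality. We add three comments on the proof.
\begin{enumerate}
\item Apart from textbook facts, we quote Calder\'on's transference principle, the subadditivity of the jump seminorm, the analogue of Theorem~\ref{thm:main} in Euclidean space, the sampling principle, and four estimates for exponential sums, primes and oscillatory integrals. All of them are also inputs of \cite{MS}.
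\item We use no result of \cite{MS} and no known $\ell^p$ estimate for a discrete Radon operator. The case $k''=0$ is proved together with the others.
\item The argument has no Ionescu--Wainger denominators, no superorthogonality and no discrete Littlewood--Paley theory. Minor arcs and approximation errors are estimated on $\ell^2$ only.
\end{enumerate}

\subsection{Historical background}
Pointwise ergodic theorems along polynomials and primes go back to Bourgain \cite{B0,B3} and Wierdl \cite{Wie}. Ionescu and Wainger \cite{IW} introduced their multiplier theorem to bound discrete singular Radon transforms on every $\ell^p$, $1<p<\infty$. It led to variational estimates in the full range of exponents, due to Mirek, Stein and Trojan \cite{MST} for $k''=0$ and to Trojan \cite{Troj} in general.

For $k''=0$, the jump inequality is due to Mirek, Stein and Zorin-Kranich \cite{MSZ3}, who also noted that their method applies to primes. The oscillation inequality for $k''=0$ is due to Mirek, S{\l}omian and Szarek \cite{MSS} for averages and to S{\l}omian \cite{S} for singular sums. Theorem~\ref{thm:main} was then proved in \cite{MS}.

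Simplifications of this theory have centered on the multiplier theorem itself. Pierce \cite{Pie} and Tao \cite{Tao} streamlined its proof. Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW} extended it to canonical fractions. The shortest route we know is that of Kosz, Mirek, S{\l}omian and Zhang \cite{KMSZ}, who deduce jump and oscillation inequalities for polynomial averages from weighted and seminorm versions of the theorem. That deduction is brief, but these stronger multiplier theorems must be proved first.

Several ideas below are borrowed. The overall plan is modeled on Bourgain's proof of the $\ell^p$ maximal inequality \cite[Section 7]{B3}: use highly divisible moduli, allow a small loss on each block of scales, and recover it from an $\ell^2$ gain. His block estimate relies on positivity and concerns the maximal function. The Rademacher--Menshov inequality was brought into the subject by Mirek and Trojan \cite{MT}, and the use of a fine grid for short variations is due to Zorin-Kranich \cite{ZK}. Gauss sums are replaced by an average at a smaller scale, as in \cite{MST,MSZ3,Troj,MS}.

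The operators $U_z$ in Lemma~\ref{lem:sep} correspond to real translations in the adelic picture of \cite{KMT,Tao}. A commutator similar to ours appears in the work of Langowski, Mirek, Wright and Wr\'obel \cite{LMWW} on maximal functions of positive convolution operators. The moment argument is in the spirit of the John--Nirenberg inequality and of the broad--narrow dichotomy of Bourgain and Guth \cite{BG}. What we believe to be new is the proof of Proposition~\ref{prop:key} in Sections~\ref{sec:sep} and~\ref{sec:mom}.

\section{Notation and necessary tools}
\subsection{Basic notation}
Put $e(x):=e^{2\pi ix}$ and $d_0:=\max\{1,\deg\calP\}$. Let $\Gamma$ be the set of multi-indices $\gamma$ in $k$ variables with $1\le|\gamma|\le d_0$. For $y\in\RR^k$ and $\theta\in\RR^\Gamma$ define
\[
\calQ(y):=(y^\gamma:\gamma\in\Gamma),\qquad \rho(\theta):=\max_{\gamma\in\Gamma}|\theta_\gamma|^{1/|\gamma|}.
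\]
The function $\rho$ is subadditive, $|\theta|_\infty\le\rho(\theta)$ when $\rho(\theta)\le1$, and
\begin{equation}\label{eq:small}
|e(\theta\cdot\calQ(y))-1|\lesssim|y|\rho(\theta).
\end{equation}
We write $\|\cdot\|_p$ for the norm of $\ell^p(\ZZ^\Gamma)$. Implicit constants may depend on $k,d_0,\Omega,K$ and on fixed exponents such as $p,r,\alpha,\kappa,\varepsilon$. They never depend on $m$, which always denotes an integer that is large in terms of those data. We put
\[
J:=2^m,\qquad \tau_m:=2^{2^m},\qquad N_0:=2^{J/2}.
\]
A quantity is $O(J^{-\infty})$ if it is $O(J^{-\alpha})$ for every fixed $\alpha>0$.

The denominator $q(b)$ of $b\in\QQ^\Gamma$ is the least $q\in\NN$ with $qb\in\ZZ^\Gamma$. Define
\[
\Sigma_Q:=\{b\in\QQ^\Gamma:q(b)\le Q\},\qquad \Maj(Q,N):=\{b+\theta:b\in\Sigma_Q,\ \rho(\theta)\le Q/N\}.
\]
For $\xi\in\RR^\Gamma$, let $b(\xi)$ be the point of $\Sigma_{2^{J/10}}$ nearest to $\xi$ in the maximum norm, with ties broken lexicographically. Then $\theta(\xi):=\xi-b(\xi)$ is measurable and $\ZZ^\Gamma$-periodic. Since $\Sigma_{2^{J/10}}$ is $2^{-J/5}$-separated,
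\begin{equation}\label{eq:unique}
q(b)\le2^{J/10}\ \text{ and }\ \rho(\xi-b)\le2^{-J/4}\quad\Longrightarrow\quad b(\xi)=b.
\end{equation}

\subsection{Seminorms}
The $r$-variation $V^r(a_t:t\in\II)$ is the supremum of $(\sum_j|a_{t_j}-a_{t_{j-1}}|^r)^{1/r}$ over finite increasing sequences in $\II$. Let $\GG$ be $\RR^\Gamma$ or $\ZZ^\Gamma$. As in \cite{MS}, the symbol $\calS^p_\GG(f_t:t\in\II)$ stands for either left-hand side in Theorem~\ref{thm:main}, formed for functions $f_t$ on $\GG$ and times in $\II$. We have
\begin{equation}\label{eq:subadd}
\calS^p_\GG(f_t:t\in\II)\le\|V^2(f_t:t\in\II)\|_{L^p(\GG)},\qquad
\calS^p_\GG\Big(\sum_sf_{s,t}:t\in\II\Big)\lesssim\sum_s\calS^p_\GG(f_{s,t}:t\in\II).
\end{equation}
For jumps, the second inequality holds because $\calS_\GG^p$ is equivalent to a seminorm \cite[Corollary 2.11]{MSZ1}. The other assertions are immediate. Treating even and odd $j$ separately, we also see that for any fixed times $0<t_0<\dots<t_n$,
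\begin{equation}\label{eq:sqosc}
\Big\|\Big(\sum_{j=1}^n|f_{t_j}-f_{t_{j-1}}|^2\Big)^{1/2}\Big\|_p\le2\sup_{N\in\NN}\sup_{I\in\mathfrak S_N(\RR_+)}\|O^2_{I,N}(f_t:t>0)\|_p.
\end{equation}

If $n$ is a power of two, let $\calD_l$ be the partition of $\{1,\dots,n\}$ into intervals of $2^l$ consecutive integers. We use the Rademacher--Menshov inequality (see \cite[Lemma 2.5]{MSZ2}) in the form
\begin{equation}\label{eq:RM}
V^2(a_t:t\in[t_0,t_n])\lesssim\Big(\sum_{i=1}^nV^1(a_t:t\in[t_{i-1},t_i])^2\Big)^{1/2}+\sum_{l=0}^{\log_2n}\Big(\sum_{E\in\calD_l}\Big|\sum_{i\in E}(a_{t_i}-a_{t_{i-1}})\Big|^2\Big)^{1/2}.
\end{equation}
It holds because every increment splits into at most two increments inside cells $[t_{i-1},t_i]$ and at most two dyadic increments of each length.

\subsection{Reductions: Calder\'on transference and lifting}
Let $A_t$ and $H_t$ be the operators on $\ZZ^\Gamma$ obtained from $\calA_t$ and $\calH_t$ by putting $f(x-\calQ(y))$ in place of $f(S^{\calP(y)}x)$. If $\calP(y)=\sum_\gamma v_\gamma y^\gamma$ with $v_\gamma\in\ZZ^d$, then $S^{\calP(y)}=\prod_\gamma(S^{v_\gamma})^{y^\gamma}$. Calder\'on's principle \cite{Cald}, applied to the commuting maps $S^{v_\gamma}$, therefore reduces Theorem~\ref{thm:main} to the following statement, in which the coefficients of $\calP$ no longer appear.

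\begin{theorem}\label{thm:Z}
Let $M_t$ be $A_t$ or $H_t$, and let $p\in(1,\infty)$. Then $\calS^p_{\ZZ^\Gamma}(M_tf:t>0)\lesssim\|f\|_p$ for all finitely supported $f\colon\ZZ^\Gamma\to\CC$.
\end{theorem}

\subsection{Fourier transform and the sampling principle}
The Fourier transform on $\GG$ is $\hat f(\xi):=\int_\GG f(x)e(x\cdot\xi)\dif x$, and $T_\GG[\psi]$ is the operator with multiplier $\psi$. We abbreviate $T_{\ZZ^\Gamma}$ to $T$. For a bounded, compactly supported function $h$ on $\RR^k$ put
\[
\fm[h](\xi):=\sum_{y\in\ZZ^k}w(y)h(y)e(\xi\cdot\calQ(y)),\qquad \Theta[h](\theta):=\int_{\RR^k}h(y)e(\theta\cdot\calQ(y))\dif y.
\]
For $t\ge1$ let $h_t:=|\Omega_t|^{-1}\ind{\Omega_t}$ if $M_t=A_t$, and $h_t:=K\ind{\Omega_t\setminus\Omega_1}$ if $M_t=H_t$. Write $\Theta_t:=\Theta[h_t]$.

\begin{theorem}[Continuous estimates]\label{thm:cont}
For $p\in(1,\infty)$ we have $\calS^p_{\RR^\Gamma}(T_{\RR^\Gamma}[\Theta_t]f:t\ge1)\lesssim\|f\|_{L^p(\RR^\Gamma)}$.
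\end{theorem}

See \cite[Theorems 1.22 and 1.30]{MSZ2} for jumps, and \cite[(3.38)]{MSS} and \cite[Theorem 1.9]{S} for oscillations.

\begin{theorem}[Sampling principle]\label{thm:samp}
Let $p\in(1,\infty)$ and $W\in\NN$, and let $(\psi_t:t\in\II)$ be continuous functions supported in $W^{-1}[-\frac12,\frac12]^\Gamma$. If $\calS^p_{\RR^\Gamma}(T_{\RR^\Gamma}[\psi_t]f:t\in\II)\le B\|f\|_{L^p(\RR^\Gamma)}$ for all $f\in L^2\cap L^p$, then
\[
\calS^p_{\ZZ^\Gamma}\Big(T\Big[\sum_{b\in W^{-1}\ZZ^\Gamma}\psi_t(\cdot-b)\Big]f:t\in\II\Big)\le C_{p,\Gamma}B\|f\|_p.
\]
The same is true with the $L^p$ norm of $V^1$ in place of $\calS^p$.
\end{theorem}

By monotone convergence one may take $\II$ finite. The result is then \cite[Corollary 2.1]{MSW} for $V^1$ and for the oscillation along each fixed $I$, and \cite[Theorem 1.7]{MSZ1} for jumps.

Fix a smooth function $\eta\colon\RR^\Gamma\to[0,1]$ which equals $1$ on $[-1,1]^\Gamma$ and is supported in $(-2,2)^\Gamma$. For $W\in\NN$, $v\in\ZZ^\Gamma$ and real numbers $N_\gamma\ge W$, the multiplier
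\begin{equation}\label{eq:bump}
\sum_{b\in W^{-1}\ZZ^\Gamma}e(b\cdot v)\,\eta\big((N_\gamma(\xi_\gamma-b_\gamma))_{\gamma\in\Gamma}\big)
\end{equation}
has the kernel $\ind{v+W\ZZ^\Gamma}(x)\,\check\eta((x_\gamma/N_\gamma)_\gamma)\prod_\gamma(W/N_\gamma)$. The $\ell^1$ norm of this kernel is $O(1)$.

\section{Preliminaries}
\subsection{General results}
For $b\in\QQ^\Gamma$ and a multiple $q$ of $q(b)$, let $G(b)$ be the mean of $e(b\cdot\calQ(y))$ over $y\in(\ZZ/q\ZZ)^{k'}\times((\ZZ/q\ZZ)^\times)^{k''}$. It does not depend on $q$, since reduction modulo $q(b)$ is a surjective homomorphism of such groups. We quote four estimates.
\begin{enumerate}
\item[(a)] \emph{Gauss sums} \cite[Theorem 3]{Troj}. There is $\delta>0$ with $|G(b)|\lesssim q(b)^{-\delta}$. We take $\delta\le\frac1{(k+1)d_0}$.
\item[(b)] \emph{Van der Corput's estimate} \cite[Proposition 2.1]{SW}. For convex $C\subseteq B(0,N)$ we have $|\Theta[\ind C](\theta)|\lesssim N^k(N\rho(\theta))^{-1/d_0}$.
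\item[(c)] \emph{The Weyl--Vinogradov inequality} \cite[Theorem 1]{Troj}. For every $\alpha>0$ there is $\beta>0$ with the following property. Suppose that $|\xi_\gamma-a/q|\le q^{-2}$ for some $\gamma\in\Gamma$ and some reduced fraction with $(\log N)^\beta\le q\le N^{|\gamma|}(\log N)^{-\beta}$. Then for all convex $C\subseteq B(0,N)$,
\[
\Big|\sum_{y\in C\cap(\ZZ^{k'}\times\PP^{k''})}e(\xi\cdot\calQ(y))\Big|\lesssim N^k(\log N)^{-\alpha}.
\]
\item[(d)] \emph{The Siegel--Walfisz theorem} \cite[Corollary 11.21]{MV}. Fix $\alpha,\beta>0$. If $0\le x\le N$, $q\le(\log N)^\beta$ and $\gcd(a,q)=1$, then the sum of $\log y$ over the primes $y\le x$ with $y\equiv a\pmod q$ equals $x/\varphi(q)+O(N(\log N)^{-\alpha})$.
\end{enumerate}
The circle method combines them into one formula, valid at every frequency.

\begin{lemma}\label{lem:circle}
Uniformly in $N\in[N_0,2^{2J}]$, convex $C\subseteq B(0,N)$ and $\xi\in\RR^\Gamma$,
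\[
\fm[\ind C](\xi)=G(b(\xi))\,\Theta[\ind C](\theta(\xi))+O(N^kJ^{-\infty}).
\]
\end{lemma}

\begin{proof}
Fix $\alpha>0$ and note that $\log N$ is comparable to $J$. Let $L:=(\log N)^\beta$, where $\beta$ is given by (c) for the exponent $\alpha+k$. Let $Q$ be a fixed power of $J$ with $Q\ge L^{|\Gamma|}$ and $Q^\delta\ge J^\alpha$.

Suppose that $\xi\notin\Maj(Q,N)$. Then $q(b(\xi))>Q$ or $N\rho(\theta(\xi))>Q$, so the main term is $O(N^kJ^{-\alpha})$ by (a) and (b). Dirichlet's theorem gives reduced fractions with $q_\gamma\le N^{|\gamma|}/L$ and $|\xi_\gamma-a_\gamma/q_\gamma|\le L/(q_\gamma N^{|\gamma|})\le q_\gamma^{-2}$. Some $q_\gamma$ is at least $L$, as otherwise $\xi\in\Maj(L^{|\Gamma|},N)$. Hence (c) applies. Reflections of the prime variables change only the signs of the $\xi_\gamma$. The identity $\log y_j=\int_1^N\ind{\{y_j>v\}}\dif v/v$ inserts the weights while keeping the domain convex, at a cost of $(\log N)^k$. Thus $\fm[\ind C](\xi)=O(N^kJ^{-\alpha})$ as well.

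Suppose that $\xi\in\Maj(Q,N)$, and write $b=b(\xi)$, $\theta=\theta(\xi)$, $q=q(b)$. By \eqref{eq:unique}, $q\le Q$ and $\rho(\theta)\le Q/N$. Tile $[-N,N)^k$ by cubes $\Delta$ of side $N/H$, where $H$ is a fixed integer power of $J$. The sum of $w$ over a residue class modulo $q$ in $\Delta$ factors over the coordinates. By (d), it equals $|\Delta|q^{-k'}\varphi(q)^{-k''}+O(N^kJ^{-\infty})$ if the last $k''$ residues are units. Otherwise it is $O(N^kJ^{-\infty})$, since a class of non-units contains at most one prime. Therefore
\[
\fm[\ind\Delta](b)=G(b)|\Delta|+O(N^kJ^{-\infty}).
\]
On each cube $\theta\cdot\calQ$ varies by $O(Q^{d_0}/H)$. Only $O(H^{k-1})$ cubes meet the boundary of the convex set $C$, and $w\lesssim J^k$ on all the cubes. Summing over the cubes inside $C$ gives the formula with error $O(N^kJ^kQ^{d_0}/H)+O(N^kJ^{-\infty})$. It remains to take $H\ge J^{k+\alpha}Q^{d_0}$.
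\end{proof}

The case $\xi=0$ shows that
\begin{equation}\label{eq:pnt}
\vartheta_\Omega(t)=|\Omega|t^k(1+O(J^{-\infty})),\qquad N_0\le t\le2^{2J}.
\end{equation}

\subsection{Multipliers for the averaging operators}
Let $\kappa\in\NN$ be a parameter. We divide the block $[\tau_m,\tau_{m+1}]=[2^J,2^{2J}]$ by the points
\[
t_i:=2^{J+iJ^{-\kappa}},\qquad 0\le i\le n:=J^{\kappa+1}.
\]
Let $D_i:=M_{t_i}-M_{t_{i-1}}$, let $\mathfrak d_i$ be its multiplier, and put $\sigma_i:=\Theta_{t_i}-\Theta_{t_{i-1}}$. For both choices of $M_t$, let $\mathfrak a$ be the multiplier of the \emph{average} $A_{N_0}$.

\medskip\noindent\textbf{Property 1.} For $1\le p\le\infty$,
\[
\|V^1(M_tf:t\in[t_{i-1},t_i])\|_p\lesssim J^{-\kappa}\|f\|_p,\qquad \int_{\RR^k}V^1(h_t(y):t\in[t_{i-1},t_i])\dif y\lesssim J^{-\kappa}.
\]

\noindent\textbf{Property 2.} For all $\theta\in\RR^\Gamma$,
\[
|\sigma_i(\theta)|\lesssim\min\{J^{-\kappa},\,t_i\rho(\theta),\,(t_i\rho(\theta))^{-\delta}\},\qquad\sum_{i=1}^n|\sigma_i(\theta)|\lesssim m.
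\]

\noindent\textbf{Property 3.} For all $\xi\in\RR^\Gamma$,
\begin{align}
\mathfrak d_i(\xi)&=G(b(\xi))\,\sigma_i(\theta(\xi))+O(J^{-\infty}),\label{eq:approx}\\
\mathfrak d_i(\xi)&=\mathfrak a(\xi)\,\sigma_i(\theta(\xi))+O(J^{-\infty}).\label{eq:factor}
\end{align}
Moreover, if $Q$ is a fixed positive power of $J$, then
\begin{equation}\label{eq:minor}
|\mathfrak d_i|\lesssim Q^{-\delta}\ \text{ off }\Maj(Q,t_i),\qquad|\mathfrak a|\lesssim Q^{-\delta}\ \text{ off }\Maj(Q,N_0).
\end{equation}

\begin{proof}[Proof of Properties 1--3]
The coefficient of $f(x-\calQ(y))$ in $M_tf(x)$ is $w(y)\ind{\Omega_t}(y)$ times $1/\vartheta_\Omega(t)$ or $K(y)$. Both $\Omega_t$ and $\vartheta_\Omega(t)$ increase with $t$. Hence the variations of these coefficients on $[t_{i-1},t_i]$ add up to $O(t_i^{-k}(\vartheta_\Omega(t_i)-\vartheta_\Omega(t_{i-1})))$, which is $O(J^{-\kappa})$ by \eqref{eq:pnt}. The same computation applies to $h_t$, with $|\Omega_t|$ in place of $\vartheta_\Omega(t)$. This proves Property~1.

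The bound $|\sigma_i|\lesssim J^{-\kappa}$ follows. So does $|\sigma_i(\theta)|\lesssim t_i\rho(\theta)$, by \eqref{eq:small}, because $h_{t_i}-h_{t_{i-1}}$ has integral zero. For averages, the third bound on $\sigma_i$ follows from (b), and \eqref{eq:approx} follows from Lemma~\ref{lem:circle} and \eqref{eq:pnt}.

In the singular case, \eqref{eq:K} gives $|K(x)|\lesssim t_i^{-k}$ and $|K(x)-K(y)|\lesssim t_i^{-k-1}|x-y|$ for $x,y\in\Omega_{t_i}\setminus\Omega_{t_{i-1}}$. Let $H\ge1$, and replace $K$ by a constant on the part of this shell in each cube of a grid of side $t_i/H$. We obtain
\begin{equation}\label{eq:step}
t_i^k(h_{t_i}-h_{t_{i-1}})=\sum_j\lambda_j\ind{C_j}+O(H^{-1})\ind{B(0,t_i)},
\end{equation}
with $O(H^k)$ convex sets $C_j\subseteq B(0,t_i)$ and $|\lambda_j|\lesssim1$. By (b), $|\sigma_i(\theta)|\lesssim H^k(t_i\rho(\theta))^{-1/d_0}+H^{-1}$. For $t_i\rho(\theta)\ge1$, the choice $H=(t_i\rho(\theta))^\delta$ gives the third bound, which is trivial otherwise. By Lemma~\ref{lem:circle}, the error in \eqref{eq:approx} is $H^kO(J^{-\infty})+O(J^k/H)$, and $H$ can be any fixed power of $J$.

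There are $O(mJ^\kappa)$ indices with $n^{-1}\le t_i\rho(\theta)\le n^{1/\delta}$, and $|\sigma_i(\theta)|\lesssim n^{-1}$ for all the others. This gives $\sum_i|\sigma_i|\lesssim m$ and completes Property~2.

Finally, let $\Phi:=|\Omega_{N_0}|^{-1}\Theta[\ind{\Omega_{N_0}}]$. Lemma~\ref{lem:circle} and \eqref{eq:pnt} give $\mathfrak a(\xi)=G(b(\xi))\Phi(\theta(\xi))+O(J^{-\infty})$. If $\rho(\theta)\le2^{-3J/4}$, then $|1-\Phi(\theta)|\lesssim2^{-J/4}$ by \eqref{eq:small}. If not, then $|\sigma_i(\theta)|\lesssim2^{-\delta J/4}$. Thus $(1-\Phi)\sigma_i=O(J^{-\infty})$, and \eqref{eq:factor} follows from \eqref{eq:approx}. The formulas for $\mathfrak d_i$ and $\mathfrak a$, together with (a), (b) and Property~2, yield \eqref{eq:minor}.
\end{proof}

\subsection{Parameters discussion}
Fix $p\in(1,\infty)$ and put $p_*:=\min\{p,2\}$. Choose $\kappa\ge(p_*+1)/(p_*-1)$, so that $n^{1/p_*}J^{-\kappa}\le J^{-1}$. Choose $p_0\in(1,\infty)$ and $\nu\in(0,1)$ with $1/p=\nu/2+(1-\nu)/p_0$. The next section imposes finitely many lower bounds on $m$, which depend only on these choices and on $k,d_0,\Omega,K$. Let $m_0$ exceed all of them.

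\section{Proof of Theorem~\ref{thm:Z}}
\subsection{The periodic part}
For $s\ge m_0$ put
\[
W_s:=\lfloor2^{s/2}\rfloor!,\qquad\Lambda_s:=W_s^{-1}\ZZ^\Gamma,\qquad\eta_s(\theta):=\eta(4W_s\theta),
\]
and let $\Lambda_{m_0-1}:=\emptyset$. The sets $\Lambda_s$ increase. For $s\ge m_0$, a rational point outside $\Lambda_s$ has denominator greater than $2^{s/2}$, so
\begin{equation}\label{eq:Gs}
|G(b)|\lesssim2^{-\delta s/2},\qquad b\in\QQ^\Gamma\setminus\Lambda_s.
\end{equation}
Define
\[
\mathfrak g_s(\xi):=\sum_{b\in\Lambda_s\setminus\Lambda_{s-1}}G(b)\eta_s(\xi-b),\qquad
\mathfrak p_{s,t}(\xi):=\sum_{b\in\Lambda_s}\big((\Theta_{\max\{t,\tau_s\}}-\Theta_{\tau_s})\eta_s\big)(\xi-b),
\]
and split
\[
M_t=L_t+R_t,\qquad L_t:=\sum_{s\ge m_0}T[\mathfrak p_{s,t}]T[\mathfrak g_s].
\]
The term with index $s$ vanishes for $t\le\tau_s$.

\begin{lemma}\label{lem:L}
For every exponent $p_1\in(1,\infty)$,
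\[
\calS^{p_1}_{\ZZ^\Gamma}(L_tf:t>0)\lesssim\|f\|_{p_1},\qquad\|V^1(L_tf:t\in[t_{i-1},t_i])\|_{p_1}\lesssim J^{-\kappa}\|f\|_{p_1}.
\]
The multipliers $\mathfrak r_i$ of $R_{t_i}-R_{t_{i-1}}$ satisfy $\sum_{i=1}^n|\mathfrak r_i(\xi)|\lesssim mJ^{-\delta/2}$ for all $\xi$.
\end{lemma}

\begin{proof}
By the definition of $G$, the sum of $G(b)\eta_s(\xi-b)$ over $\Lambda_s$ is an average of multipliers \eqref{eq:bump}. So is the sum over $\Lambda_{s-1}$, unless it is empty. Hence $T[\mathfrak g_s]$ has norm $O(1)$ on $\ell^1$ and $\ell^\infty$. The bumps in $\mathfrak g_s$ have disjoint supports, so the norm on $\ell^2$ is $O(2^{-\delta s/2})$ by \eqref{eq:Gs}. By interpolation, $\sum_s\|T[\mathfrak g_s]f\|_{p_1}\lesssim\|f\|_{p_1}$.

The operators $T_{\RR^\Gamma}[\eta_s]$ are uniformly bounded on $L^{p_1}$. Thus Theorem~\ref{thm:cont} and Property~1, transferred by Theorem~\ref{thm:samp}, give the first two estimates for $T[\mathfrak p_{s,t}]$ in place of $L_t$, uniformly in $s$. We apply them to $T[\mathfrak g_s]f$ and sum in $s$, using \eqref{eq:subadd}.

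The multiplier of $L_{t_i}-L_{t_{i-1}}$ is
\[
\sum_{m_0\le s\le m}\ \sum_{b\in\Lambda_s\setminus\Lambda_{s-1}}G(b)\,\sigma_i(\xi-b)\,\eta_s(\xi-b)^2,
\]
with at most one nonzero term for each $s$. By Property~2, $\sigma_i(\theta)=O(J^{-\infty})$ unless $\rho(\theta)\le2^{-J/2}$. If $b\in\Lambda_m$ and $\rho(\xi-b)\le2^{-J/2}$, then $b=b(\xi)$ and $\eta_s(\xi-b)=1$ for all $s\le m$, by \eqref{eq:unique} and $W_m\le2^{J/10}$. The multiplier therefore equals $\ind{\Lambda_m}(b(\xi))G(b(\xi))\sigma_i(\theta(\xi))+O(J^{-\infty})$. Subtracting it from \eqref{eq:approx} and using \eqref{eq:Gs}, we get
\[
|\mathfrak r_i(\xi)|\lesssim J^{-\delta/2}|\sigma_i(\theta(\xi))|+O(J^{-\infty}).
\]
Property~2 now gives the last claim.
\end{proof}

On $(0,\tau_{m_0}]$ we have $R_t=M_t$. There the operator changes $O(1)$ times and has norm $O(1)$, so its $2$-variation is bounded on $\ell^p$. Also, $V^2$ is subadditive over intervals that share their endpoints. In view of \eqref{eq:subadd} and Lemma~\ref{lem:L}, it suffices to find $c>0$ such that for all $m\ge m_0$,
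\begin{equation}\label{eq:goal}
\|V^2(R_tf:t\in[\tau_m,\tau_{m+1}])\|_p\lesssim J^{-c}\|f\|_p.
\end{equation}
We apply \eqref{eq:RM} and treat its two terms in turn.

\subsection{Short variations}
Let $v_i:=V^1(R_tf:t\in[t_{i-1},t_i])$. By Property~1, Lemma~\ref{lem:L} and the choice of $\kappa$,
\[
\Big\|\Big(\sum_{i=1}^nv_i^2\Big)^{1/2}\Big\|_p\le\Big(\sum_{i=1}^n\|v_i\|_p^{p_*}\Big)^{1/p_*}\lesssim n^{1/p_*}J^{-\kappa}\|f\|_p\le J^{-1}\|f\|_p.
\]

\subsection{Long variations}
The second term in \eqref{eq:RM} consists of the $O(m)$ square functions
\[
\calG_lf:=\Big(\sum_{E\in\calD_l}\Big|\sum_{i\in E}(R_{t_i}-R_{t_{i-1}})f\Big|^2\Big)^{1/2}.
\]
Plancherel's theorem and Lemma~\ref{lem:L} give $\|\calG_lf\|_2\lesssim mJ^{-\delta/2}\|f\|_2$. On $\ell^{p_0}$ we use the following estimate, which is the core of the paper.

\begin{proposition}\label{prop:key}
Let $p_0\in(1,\infty)$ and $\varepsilon>0$. Uniformly in the signs $c_i\in\{-1,1\}$,
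\[
\Big\|\sum_{i=1}^nc_iD_if\Big\|_{p_0}\lesssim J^\varepsilon\|f\|_{p_0}.
\]
\end{proposition}

Write $R_t=M_t-L_t$ in $\calG_l$. By the proposition and Khintchine's inequality, the square function formed from $M_t$ has norm $O(J^\varepsilon)$ on $\ell^{p_0}$. By \eqref{eq:sqosc} and Lemma~\ref{lem:L}, the one formed from $L_t$ has norm $O(1)$. Interpolation gives
\[
\|\calG_lf\|_p\lesssim(mJ^{-\delta/2})^\nu J^\varepsilon\|f\|_p.
\]
Taking $\varepsilon=\nu\delta/4$ and summing in $l$, we obtain \eqref{eq:goal} with $c=\nu\delta/8$. Only Proposition~\ref{prop:key} remains to be proved.

\subsection{Separated scales}\label{sec:sep}
From now on the signs are fixed, $f$ is finitely supported, and $\|f\|_\infty\le1$. For $E\subseteq\{1,\dots,n\}$ put $F_E:=\sum_{i\in E}c_iD_if$. Then
\begin{equation}\label{eq:FE}
\|F_E\|_\infty\lesssim J^{-\kappa}|E|\le J,\qquad\|F_E\|_2\lesssim m\|f\|_2,\qquad\sum_{E\in\calD_l}\|F_E\|_2^2\lesssim m^2\|f\|_2^2.
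\end{equation}
The first bound is Property~1. The others follow from Plancherel's theorem, since $\sum_i|\mathfrak d_i|\lesssim m$ by \eqref{eq:approx} and Property~2.

For $\beta\ge1$, call a function $g$ on $\ZZ^\Gamma$ \emph{$(\beta,N)$-structured} if
\[
\|g\|_\infty\le J^\beta,\qquad\|g\|_2\le J^\beta\|f\|_2,\qquad\operatorname{supp}\hat g\subseteq\Maj(J^\beta,N).
\]
We have $\Maj(Q,N)+\Maj(Q',N)\subseteq\Maj(QQ',N)$ for $Q,Q'\ge2$. Hence the product of a $(\beta,N)$-structured function and a $(\beta',N)$-structured function is $(\beta+\beta',N)$-structured.

\begin{lemma}\label{lem:str}
For all $r\in\NN$ and $\alpha>0$ there is $\beta\ge1$, independent of $m$, $f$ and the signs, such that the following holds.
\begin{enumerate}
\item[(i)] Some $(\beta,N_0)$-structured $u$ satisfies $\|A_{N_0}f-u\|_2\le J^{-\alpha}\|f\|_2$.
\item[(ii)] If $N_0\le N\le t_i$ for all $i\in E$, then some $(\beta,N)$-structured $g$ satisfies $\|F_E^r-g\|_2\le J^{-\alpha}\|f\|_2$.
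\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (ii) for $r=1$. Let $Q$ be a fixed power of $J$ with $nQ^{-\delta}\le J^{-\alpha-1}$, and put
\[
\chi(\xi):=\sum_{b\in\Sigma_Q}\eta\big(((N/Q)^{|\gamma|}(\xi_\gamma-b_\gamma))_{\gamma\in\Gamma}\big).
\]
The terms have disjoint supports by \eqref{eq:unique}, so $\ind{\Maj(Q,N)}\le\chi\le\ind{\Maj(2Q,N)}$. Moreover, $\chi$ is a sum of at most $Q^{|\Gamma|+1}$ translates of a multiplier \eqref{eq:bump} with $W=1$. By \eqref{eq:FE} and \eqref{eq:minor}, the function $g:=T[\chi]F_E$ satisfies
\[
\|g\|_\infty\lesssim JQ^{|\Gamma|+1},\qquad\|g\|_2\lesssim m\|f\|_2,\qquad\|F_E-g\|_2\lesssim nQ^{-\delta}\|f\|_2.
\]
This settles the case $r=1$. The same argument with $N=N_0$ and $u:=T[\chi]A_{N_0}f$ proves (i).

To pass from $r$ to $r+1$, \emph{first} choose a $(\beta,N)$-structured $g$ with $\|F_E^r-g\|_2\le J^{-\alpha-2}\|f\|_2$. \emph{Then} choose a $(\beta',N)$-structured $g'$ with $\|F_E-g'\|_2\le J^{-\alpha-\beta-1}\|f\|_2$. The product $gg'$ is $(\beta+\beta',N)$-structured, and
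\[
\|F_E^{r+1}-gg'\|_2\le\|F_E\|_\infty\|F_E^r-g\|_2+\|g\|_\infty\|F_E-g'\|_2\lesssim J^{-\alpha-1}\|f\|_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sep}
Let $r\in\NN$, and let $E',E''\subseteq\{1,\dots,n\}$ be nonempty sets with $\max E'<\min E''$. Then
\[
\|F_{E'}F_{E''}^r\|_2\lesssim m^2\|F_{E''}^r\|_2+n^{-1}\|f\|_2.
\]
\end{lemma}

\begin{proof}
Put $F:=F_{E''}^r$ and $N:=t_{\min E''}$. At most $m^2J^\kappa$ indices $i\in E'$ have $t_i>2^{-m^2}N$. By \eqref{eq:FE}, they contribute $O(m^2\|F\|_2)$. So we may assume that $t_i\le2^{-m^2}N$ for all $i\in E'$.

Let $\alpha:=\kappa+1$, so that $J^{-\alpha}=n^{-1}$, and write $\phi\approx\psi$ when $\|\phi-\psi\|_2\lesssim J^{-\alpha}\|f\|_2$. By Lemma~\ref{lem:str}, we can choose first a $(\beta,N)$-structured $g$ and then a $(\beta',N_0)$-structured $u$ with
\begin{equation}\label{eq:gu}
\|F-g\|_2\le J^{-\alpha-1}\|f\|_2,\qquad\|A_{N_0}f-u\|_2\le J^{-\alpha-\beta-1}\|f\|_2.
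\end{equation}

For $z\in\RR^\Gamma$, let $U_z$ be the unitary operator on $\ell^2(\ZZ^\Gamma)$ with multiplier $e(z\cdot\theta(\xi))$. Put
\[
h:=\sum_{i\in E'}c_i(h_{t_i}-h_{t_{i-1}}),\qquad U:=\int_{\RR^k}h(y)U_{\calQ(y)}\dif y.
\]
The function $h$ vanishes outside $B(0,2^{-m^2}N)$, and $\|h\|_{L^1}\lesssim J$ by Property~1. The multiplier of $U$ is $\sum_{i\in E'}c_i\sigma_i(\theta(\xi))$, so $\|U\|_{\ell^2\to\ell^2}\lesssim m$ by Property~2. We claim that
\begin{equation}\label{eq:chain}
F_{E'}F\approx F_{E'}\,g\approx(Uu)\,g\approx U(ug)\approx U\big((A_{N_0}f)F\big).
\end{equation}
This proves the lemma: since $|A_{N_0}f|\le1$, the last function has $\ell^2$ norm $O(m\|F\|_2)$.

The first step of \eqref{eq:chain} follows from \eqref{eq:gu} and $\|F_{E'}\|_\infty\lesssim J$. For the second, \eqref{eq:factor} and \eqref{eq:gu} give $\|F_{E'}-Uu\|_2\lesssim J^{-\alpha-\beta}\|f\|_2$, while $\|g\|_\infty\le J^\beta$. The fourth follows from
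\[
\|ug-(A_{N_0}f)F\|_2\le J^\beta\|u-A_{N_0}f\|_2+\|g-F\|_2\le2J^{-\alpha-1}\|f\|_2.
\]

For the third step, let $\xi\in\operatorname{supp}\hat u$ and $\xi'\in\operatorname{supp}\hat g$. Applying \eqref{eq:unique} to $\xi$, $\xi'$ and $\xi+\xi'$, we find that
\[
\theta(\xi+\xi')=\theta(\xi)+\theta(\xi'),\qquad\rho(\theta(\xi'))\le J^\beta/N.
\]
The Fourier transform of a product is a convolution, so the first relation gives $U_z(u\,U_{-z}g)=(U_zu)\,g$. Let $z=\calQ(y)$ with $|y|\le2^{-m^2}N$. By unitarity, Plancherel's theorem, \eqref{eq:small} and the second relation,
\[
\|(U_zu)\,g-U_z(ug)\|_2=\|u\,(U_{-z}g-g)\|_2\lesssim\|u\|_\infty\,2^{-m^2}J^\beta\,\|g\|_2\le2^{-m^2}J^{2\beta+\beta'}\|f\|_2.
\]
Since $2^{-m^2}=O(J^{-\infty})$, integration against $h$ yields $(Uu)\,g\approx U(ug)$.
\end{proof}

\subsection{Induction on moments}\label{sec:mom}
We now prove Proposition~\ref{prop:key}. For $r\in\NN$, $\varepsilon>0$ and $a,b\in\CC$,
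\begin{equation}\label{eq:ab}
|a+b|^{2r+2}\le2^\varepsilon\big(|a|^{2r+2}+|b|^{2r+2}\big)+C_{r,\varepsilon}|a|^2|b|^{2r}.
\end{equation}
Indeed, the first term suffices if one of $|a|,|b|$ is at most a small multiple of the other. Otherwise they are comparable, and the second term suffices. Define
\[
X_r(l):=2^{-\varepsilon l}\sum_{E\in\calD_l}\|F_E\|_{2r}^{2r},\qquad0\le l\le\log_2n=(\kappa+1)m.
\]
Split each $E\in\calD_{l+1}$ into its left half $E'$ and its right half $E''$. Apply \eqref{eq:ab} with $a=F_{E'}(x)$ and $b=F_{E''}(x)$, and sum over $x$ and $E$. By Lemma~\ref{lem:sep},
\[
X_{r+1}(l+1)\le X_{r+1}(l)+O\big(m^4X_r(l)+\|f\|_2^2\big).
\]
By \eqref{eq:FE}, we have $X_1(l)\lesssim m^2\|f\|_2^2$ and $X_r(0)\lesssim X_1(0)$. As there are $O(m)$ values of $l$, induction on $r$ gives $X_r(l)\lesssim m^{5r}\|f\|_2^2$ for all $l$. For $l=\log_2n$ this reads
\[
\Big\|\sum_{i=1}^nc_iD_if\Big\|_{2r}^{2r}\lesssim n^\varepsilon m^{5r}\|f\|_2^2.
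\]

If $f$ is the indicator of a finite set, then $\|f\|_2^2=\|f\|_{2r}^{2r}$. Since $\varepsilon$ is arbitrary, $\sum_ic_iD_i$ is of restricted type $(2r,2r)$ with constant $O(J^\varepsilon)$, for every $r\in\NN$ and $\varepsilon>0$. Its norm on $\ell^2$ is $O(m)$. The Marcinkiewicz interpolation theorem, in its restricted type form, gives the proposition for $2\le p_0<\infty$. A convolution operator has the same norm on $\ell^{p_0}$ as on its dual space, which covers $1<p_0<2$. This completes the proofs of Proposition~\ref{prop:key} and of Theorems~\ref{thm:Z} and~\ref{thm:main}.\qed

\section{Remarks}
In earlier proofs, the Ionescu--Wainger theorem supplies $\ell^p$ bounds of size $Q^\varepsilon$ or better for projections onto major arcs with denominators up to $Q$. We neither prove nor need such bounds. For the projection $T[\chi]$ in Lemma~\ref{lem:str} we use only the trivial bound $Q^{|\Gamma|+1}$. The loss is harmless because the factors of a product are approximated one at a time, and each accuracy is chosen after the previous losses are known. At the end of \eqref{eq:chain} all projections have been removed, and the only $\ell^\infty$ information left is $|A_{N_0}f|\le1$.

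For $k''=0$ and the shift system, Corollary~\ref{cor} contains the $\ell^p$ boundedness, $1<p<\infty$, of discrete singular Radon transforms with kernels satisfying \eqref{eq:K}. For these kernels, the application that motivated the multiplier theorem in \cite{IW} can thus be obtained without it.

Apart from Theorem~\ref{thm:cont}, the smoothness of $K$ is used only in \eqref{eq:step}. A H\"older condition of order $\omega\in(0,1]$, as in \cite{MSZ3,S}, would replace $H^{-1}$ there by $H^{-\omega}$. The reduction to the continuous estimates then goes through with a smaller $\delta$.

\end{document}
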